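\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Internal partitions of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of a graph into two nonempty parts is \emph{internal} if no vertex has more neighbours in the other part than in its own. A problem of DeVos asks whether only finitely many $d$-regular graphs lack such a partition. The answer is known to be positive for $d\le6$ and $d=8$. We give a positive answer for vertex-transitive graphs of every degree, and in particular for Cayley graphs of arbitrary finite groups. More generally, we prove that a connected $n$-vertex graph with bounded degrees and a bounded number of vertex orbits has $\exp(n^{1-o(1)})$ internal partitions in which both parts have $(1/2+o(1))n$ vertices.
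\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $V(G)=A\cup B$ be a partition into nonempty sets. We call it \emph{internal} if each vertex has at least half of its neighbours on its own side. Such partitions are also called \emph{friendly} or \emph{satisfactory}; see the survey~\cite{BTV}. They are the nontrivial cuts that cannot be made smaller by moving one vertex, and hence the nonconstant fixed points of majority dynamics in which ties cause no change.

The basic existence result is due to Stiebitz~\cite{Stiebitz}: minimum degree $s+t+1$ guarantees a partition whose parts induce minimum degrees at least $s$ and $t$. For internal partitions of $d$-regular graphs, this misses by one when $d$ is even and by two when $d$ is odd. The gap closes for triangle-free graphs of even degree (Kaneko~\cite{Kaneko}), for graphs of girth at least five (Diwan~\cite{Diwan}) and for $C_4$-free graphs (Ma and Yang~\cite{MY}). It does not close in general, as $K_{d+1}$ shows. DeVos~\cite{DeVos} asked whether the exceptions are always small.

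\begin{problem}\label{prob}
Fix $d$. Is the number of $d$-regular graphs without an internal partition finite?
\end{problem}

Progress has come one degree at a time. Shafique and Dutton~\cite{SD} settled $d=3$ and $d=4$, Ban and Linial~\cite{BL} settled $d=6$, and Lin and Zeng~\cite{LZ} recently settled $d=5$ and $d=8$ by analysing a minimum bisection. Random regular graphs have internal partitions with high probability when the degree is even (Linial and Louis~\cite{LL}) or equal to five (Cs\'oka, Fekete, Nagy and Szemer\'edi~\cite{CFNS}). In the other direction, there are exceptions with about $d^2/8$ vertices. They were first found by Bryan; see Shapko et al.~\cite{Shapko}.

A bisection with few edges leads to an internal partition by repeatedly moving dissatisfied vertices. The hard instances therefore combine large bisection width with short cycles. B\"arnkopf, Nagy and Paulovics~\cite{BNP} proposed looking for exceptions among highly structured expanders, and began the study of the problem for Cayley graphs. They solved it for abelian groups and degree five.

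We solve Problem~\ref{prob} for all vertex-transitive graphs, in every degree.

\begin{theorem}\label{thm:main}
For every $d$, all but finitely many $d$-regular vertex-transitive graphs have an internal partition.
\end{theorem}

An \emph{orbit} of $G$ is an orbit of its automorphism group on $V(G)$. Theorem~\ref{thm:main} follows from a stronger result, which does not assume regularity and produces many nearly balanced partitions.

\begin{theorem}\label{thm:strong}
For all integers $d\ge2$ and $k\ge1$ and every $\alpha\in(0,1/2)$ there is an $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices with maximum degree at most $d$, in which every orbit has at least $n/k$ vertices. Then $G$ has at least $\exp(n^{1-\alpha})$ internal partitions in which both parts have at least $(1/2-\alpha)n$ vertices.
\end{theorem}

The sizes of two orbits joined by an edge differ by a factor of at most $d$. Theorem~\ref{thm:strong} therefore applies to connected graphs of bounded degree with a bounded number of orbits, for example to all large normal covers of a fixed connected graph. The equal treatment of the two parts is essential. The squares of cycles are $4$-regular Cayley graphs with no partition into parts of minimum degrees at least $1$ and $3$~\cite{Shapko}. We do not settle Problem~\ref{prob} for graphs without symmetry, and our $n_0$ is very large.

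The proof replaces the minimum bisection by a random partition that is nearly optimal among those produced by a local rule treating the two sides alike. The danger is that moving the dissatisfied vertices starts a cascade that empties one side. Section~\ref{sec:solid} gives deterministic inequalities for sets whose transfer reduces the cut. Section~\ref{sec:sparse} shows that a sparse set defined by a local rule breaks into pieces of small radius with few edges between them. This builds on an idea of Fr\k{a}czyk~\cite{Fraczyk}. It allows an improvement on one side to be combined with its mirror image on the other, so our partition admits few local improvements. In Section~\ref{sec:optimal} we use concentration of measure to confine the whole cascade to the union of those improvements. Section~\ref{sec:main} completes the proofs.

\medskip
\noindent{\bf Notation.}
From now on $d,k,\alpha$ and $G$ are as in Theorem~\ref{thm:strong}, $V=V(G)$, and $n$ is sufficiently large. Implicit constants depend only on $d,k,\alpha$, and logarithms are natural. We write $e(S)$ for the number of edges inside $S$, $e(S,T)$ for the number between disjoint sets $S$ and $T$, and $\cut(A)=e(A,V\sm A)$. The number of neighbours of $v$ in $S$ is $\deg_S(v)$. The ball of radius $r$ about $v$ is $B_r(v)$; it has at most $d^{r+1}$ vertices. For $b\in\mathbb R^V$ we put $b(S)=\sum_{v\in S}b_v$, and $\|\cdot\|$ is the Euclidean norm.

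\section{Solid sets and local inequalities}\label{sec:solid}

The \emph{closure} $\cl(A)$ of $A\subseteq V$ is obtained by adding, for as long as possible, a vertex that has more than half of its neighbours in the current set. The outcome does not depend on the order. We start with a variant of the usual extension argument~\cite{BL,BNP}.

\begin{lemma}\label{lem:sandwich}
For every $A\subseteq V$ there is a set $U$ with $V\sm\cl(V\sm A)\subseteq U\subseteq\cl(A)$ such that each vertex has at least half of its neighbours on its own side of $(U,V\sm U)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $A^-=V\sm\cl(V\sm A)$ and $A^+=\cl(A)$. Choose $U$ to minimize $\cut(U)$ subject to $A^-\subseteq U\subseteq A^+$. A vertex of $A^-$ has at least half of its neighbours in $A^-$, and a vertex outside $A^+$ has at least half of them outside $A^+$. Every other vertex may change sides, so it is satisfied by minimality.
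\end{proof}

A \emph{field} is a vector $b\in[-2d,d]^V$. For disjoint sets $P$ and $S$ define
\[
 g_b(S)=b(S)+2e(S),\qquad
 g_b(P\mid S)=g_b(S\cup P)-g_b(S)=b(P)+2e(P)+2e(P,S).
\]
The quantity $g_b(P\mid S)$ is nondecreasing in $S$ and is at most $3d|P|$. The \emph{field of a set $A$} is given by $a_v=2\deg_A(v)-\deg(v)$ for $v\notin A$ and $a_v=-2d$ for $v\in A$. For every $S\subseteq V$ it satisfies
\begin{equation}\label{eq:gain}
 g_a(S)\le g_a(S\sm A)=\cut(A)-\cut(A\cup S).
\end{equation}

For $\lambda>0$, call $S$ \emph{$\lambda$-solid} for $b$ if $g_b(P\mid S\sm P)\ge\lambda|P|$ for all $P\subseteq S$. We shall use the six values $\lambda=1/6,2/6,\dots,1$. Slack between rates of improvement is used in a similar way by Balliu et al.~\cite{Balliu} in distributed algorithms for locally optimal cuts. The next two lemmas use comparison arguments familiar from parametric minimum cuts; see~\cite{CD}.

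\begin{lemma}\label{lem:solid}
Let $b$ be a field.
\begin{enumerate}[label=(\roman*)]
\item A union of $\lambda$-solid sets is $\lambda$-solid. Hence each $W\subseteq V$ has a largest $\lambda$-solid subset $K_\lambda(W,b)$, which grows with $W$ and shrinks as $\lambda$ increases.
\item If $K=K_\lambda(W,b)$ and $P\subseteq W\sm K$, then $g_b(P\mid K)\le\lambda|P|$.
\item Suppose that $b\ge a$, where $a$ is the field of $A$. If $v_1,v_2,\dots$ are the vertices added in turn to form $\cl(A)$, then each set $\{v_1,\dots,v_i\}$ is $1$-solid for $b$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) Let $S,S'$ be $\lambda$-solid and let $P\subseteq U=S\cup S'$. With $P_1=P\cap S$ and $P_2=P\sm S$,
\begin{align*}
 g_b(P\mid U\sm P)&=g_b(P_1\mid U\sm P)+g_b(P_2\mid U\sm P_2)\\
 &\ge g_b(P_1\mid S\sm P_1)+g_b(P_2\mid S'\sm P_2)\ge\lambda|P|.
\end{align*}

(ii) Let $M\subseteq W$ maximize $g_b(M)-\lambda|M|$. Then $M$ is $\lambda$-solid, so $M\subseteq K$. Since $g_b(K\sm M\mid M)\ge\lambda|K\sm M|$, the set $K$ is a maximizer too. Now compare $K$ with $K\cup P$.

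(iii) Let $S=\{v_1,\dots,v_i\}$, and let $c_v$ count the neighbours of $v\in S$ that were added before $v$. Then $a_v+2c_v\ge1$. For $P\subseteq S$ we get $g_b(P\mid S\sm P)\ge\sum_{v\in P}(a_v+2c_v)\ge|P|$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $b,b'$ be fields, let $Y$ be $(\lambda+1/6)$-solid for $b'$, and let $D=Y\sm K_\lambda(W,b)$.
\begin{enumerate}[label=(\roman*)]
\item We have $|D|\le36\|b-b'\|^2+25d\,|Y\sm W|$.
\item If $v\in D$, $Y\cap B_r(v)\subseteq W$, and $b=b'$ on $B_r(v)$, then $|D\cap B_r(v)|\ge\bigl(1+\frac1{12d}\bigr)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Put $K=K_\lambda(W,b)$ and let $P\subseteq D\cap W$. As $Y\sm P\subseteq K\cup(D\sm P)$,
\[
 (\lambda+\tfrac16)|P|\le g_{b'}(P\mid Y\sm P)\le(b'-b)(P)+g_b(P\mid K)+2e(P,D\sm P).
\]
Lemma~\ref{lem:solid}(ii) turns this into
\begin{equation}\label{eq:compare}
 \tfrac16|P|\le(b'-b)(P)+2e(P,D\sm P).
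\end{equation}
For (i), take $P=D\cap W$. Then $(b'-b)(P)\le\|b-b'\|\sqrt{|P|}\le|P|/12+3\|b-b'\|^2$ and $e(P,D\sm P)\le d|Y\sm W|$. Thus $|P|\le36\|b-b'\|^2+24d|Y\sm W|$, while $|D|\le|P|+|Y\sm W|$.

For (ii), take $P_i=D\cap B_i(v)$. For $0\le i<r$, inequality~\eqref{eq:compare} gives $|P_i|/6\le2d(|P_{i+1}|-|P_i|)$, and $|P_0|=1$.
\end{proof}

Two sets record the improvements that are visible within radius $r$:
\[
 H^r_\lambda(b)=\bigcup_{o\in V}K_\lambda(B_r(o),b),\qquad
 T^r(b)=\{u\in V:u\in K_{4/6}(B_r(u),b)\}.
\]
Both grow with $r$. Call a set $Z$ \emph{$s$-splittable} if every nonempty $X\subseteq Z$ has a nonempty subset $P$ that lies in a ball of radius $s$ and satisfies $e(P,X\sm P)\le|P|/24$. By removing such subsets one after another, we can then partition any $X\subseteq Z$ into pieces, each in a ball of radius $s$, with at most $|X|/24$ edges between different pieces.

\begin{lemma}\label{lem:decay}
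If $Y$ is $s$-splittable and $(5/6)$-solid for $b$, then for every integer $i\ge0$,
\[
 |Y\sm T^{i(2s+1)}(b)|\le\Bigl(1-\frac1{36d}\Bigr)^i n.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Write $r_i=i(2s+1)$, $T_i=T^{r_i}(b)$ and $Y_i=Y\sm T_i$. Solidity gives $g_b(Y_i\mid T_i)\ge\frac56|Y_i|$. Partition $Y_i$ into pieces as above. Then
\begin{equation}\label{eq:pieces}
 \sum_P g_b(P\mid T_i)\ge\Bigl(\frac56-\frac2{24}\Bigr)|Y_i|=\frac34|Y_i|.
\end{equation}
Consider a piece $P\subseteq B_s(o)$. Put $B=B_{r_i+s+1}(o)$ and $K=K_{4/6}(B,b)$, and let $N$ consist of the vertices of $T_i$ with a neighbour in $P$. For $u\in N$ we have $B_{r_i}(u)\subseteq B$, so $N\subseteq K$. For $u\in P$ we have $B\subseteq B_{r_{i+1}}(u)$, so $P\cap K\subseteq T_{i+1}$. By Lemma~\ref{lem:solid}(ii),
\[
 g_b(P\mid T_i)=g_b(P\mid N)\le g_b(P\sm K\mid K)+3d|P\cap K|\le\tfrac46|P|+3d|P\cap T_{i+1}|.
\]
Summing and using~\eqref{eq:pieces}, we obtain $|Y_i\cap T_{i+1}|\ge|Y_i|/(36d)$. The lemma follows by induction.
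\end{proof}

Let $j$ be an even positive integer. A vertex $v$ is a \emph{$j$-exit} for $b$ if some set $S\ni v$ is $1$-solid for $b$ and
\[
 S\sm\{v\}\subseteq H^j_{3/6}(b),\qquad v\notin K_{3/6}(B_j(v),b).
\]
By Lemma~\ref{lem:solid}(iii), the first vertex of a cascade to leave $H^j_{3/6}(b)$ is a $j$-exit. The next lemma shows that an exit can still be detected after the field is perturbed.

\begin{lemma}\label{lem:exit}
Let $v$ be a $j$-exit for $b'$, and let $b$ be a field with $\|b-b'\|\le t$, where $t\ge1$. Put $Z=H^{2j}_{2/6}(b)$ and $Y=K_{5/6}(Z,b)$. If an integer $r\le j/2$ satisfies
\begin{equation}\label{eq:r}
 \Bigl(1+\frac1{12d}\Bigr)^r>10^5d\,t^4,
\end{equation}
then $B_r(v)$ meets $Y\sm T^{j/2}(b)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $S$ witness that $v$ is a $j$-exit for $b'$. The set $Q=\{q:b'_q-b_q>1/6\}$ has at most $36t^2$ elements. If $B_j(o)$ avoids $Q$, then $K_{3/6}(B_j(o),b')$ is $(2/6)$-solid for $b$, so it lies in $Z$. If $B_j(o)$ contains some $q\in Q$, then $K_{3/6}(B_j(o),b')\subseteq K_{3/6}(B_{2j}(q),b')$. By Lemma~\ref{lem:compare}(i), the latter set has at most $36t^2$ vertices outside $K_{2/6}(B_{2j}(q),b)\subseteq Z$. Therefore $|S\sm Z|\le(36t^2)^2+1\le1297t^4$.

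Two more applications of Lemma~\ref{lem:compare}(i), the second with the fields interchanged, give
\[
 |S\sm Y|\le36t^2+25d\cdot1297t^4,\qquad
 |K_{4/6}(B_j(v),b)\sm K_{3/6}(B_j(v),b')|\le36t^2.
\]
These bounds sum to less than $10^5dt^4$. On the other hand, Lemma~\ref{lem:compare}(ii), with both fields equal to $b'$, shows that $S\sm K_{3/6}(B_j(v),b')$ has more than $10^5dt^4$ vertices in $B_r(v)$. One of them, say $u$, must lie in $Y$ and outside $K_{4/6}(B_j(v),b)$. Since $B_{j/2}(u)\subseteq B_j(v)$, we have $u\notin T^{j/2}(b)$.
\end{proof}

\section{Sparse local sets}\label{sec:sparse}

Give each vertex $x$ a \emph{label} $\omega_x\in\{-1,1\}^{\mathbb N}$, all bits being independent and uniform. A \emph{random set} is a subset of $V$ that depends measurably on $\omega=(\omega_x)$. It is \emph{equivariant} if this dependence commutes, almost surely, with every automorphism of $G$. It is \emph{$r$-local} if it is equivariant and the membership of each vertex $v$ is determined by the labels in $B_r(v)$. Local random functions on $V$ are defined likewise. Put $\dens(S)=\EE|S|/n$. The hypothesis on orbits will be used only through the inequality
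\begin{equation}\label{eq:orbit}
 \PP(v\in S)\le k\dens(S)\qquad\text{for all equivariant $S$ and all $v\in V$.}
\end{equation}

Let $\iota$ be the map that negates the first bit of every label. We sometimes attach further independent, identically distributed variables to the vertices, which $\iota$ leaves unchanged. They can be encoded by bits and interleaved with $\omega_x$ after its first bit, so they give no new kind of local set.

Fr\k{a}czyk~\cite{Fraczyk} showed that a rare event can be attributed to the bits that reveal information about it, in such a way that overlapping events receive almost the same attribution. He deduced that sparse factors of i.i.d.\ on exact groups are approximately hyperfinite; for trees, see Cs\'oka, Mester and Pete~\cite{CMP}. Lemma~\ref{lem:localsplit} below is a finite form of his argument. We also need a hereditary form, Lemma~\ref{lem:hereditary}, which applies to all subsets at once. We derive both from one estimate.

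Let $X$ be any random set. Write $\xi_v=\mathbf 1_{v\in X}$, $p_v=\EE\xi_v$ and $m=\EE|X|$, and assume $m>0$. Vertices with $p_v=0$ are ignored below. Let $f^s_v$ be the conditional expectation of $\xi_v$ given the labels in $B_s(v)$, and let $\mu^s_v$ be the probability measure with density $f^s_v/p_v$. With $\KL$ denoting relative entropy, put
\[
 I(s)=\sum_vp_v\KL(\mu^s_v\,\|\,\PP)=\sum_v\EE\bigl[f^s_v\log(f^s_v/p_v)\bigr].
\]
By Jensen's inequality, $I$ is nondecreasing and
\begin{equation}\label{eq:Iupper}
 I(s)\le\sum_vp_v\log(1/p_v)\le m\log(n/m).
\end{equation}

Fix $s$ and a linear order on $V$. List all bits as $\beta_1,\beta_2,\dots$ by taking the first bits of the labels in this order, then the second bits, and so on. Define $u^v=(u^v_i)_{i\ge1}$ by
\[
 u^v_i=\EE_{\mu^s_v}[\beta_i\mid\beta_1,\dots,\beta_{i-1}],
\]
with $u^v_i=0$ if the history has $\mu^s_v$-measure zero. Then $u^v_i=0$ unless $\beta_i$ belongs to a vertex of $B_s(v)$. Viewed as a vector indexed by bits, $u^v$ depends only on the labels and the order within $B_s(v)$.

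\begin{lemma}\label{lem:drift}
With this notation,
\begin{gather}
 I(s)\le\sum_v\EE\bigl[\xi_v\|u^v\|^2\bigr]\le2I(s),\label{eq:norm}\\
 \sum_{vw\in E(G)}\EE\bigl[\xi_v\xi_w\|u^v-u^w\|^2\bigr]\le4d\bigl(m+I(s+1)-I(s)\bigr).\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}[\bf Proof.]
The relative entropy of a sign of mean $y$ with respect to a sign of mean $z$ is at least $(y-z)^2/2$, by Pinsker's inequality. When $z=0$ it is at most $y^2$. Since $\EE[\xi_v\|u^v\|^2]=p_v\EE_{\mu^s_v}\|u^v\|^2$, the chain rule for relative entropy gives~\eqref{eq:norm}.

Put $\delta_v=\EE[f^{s+1}_v\log(f^{s+1}_v/f^s_v)]$, so that $\sum_v\delta_v=I(s+1)-I(s)$. Fix an edge $vw$ with $p=\EE\xi_v\xi_w>0$. Let $h$ and $f'$ be the conditional expectations of $\xi_v\xi_w$ and $\xi_v$ given the labels in $B_s(v)\cup B_s(w)$. Write $f=f^s_v$, and let $\nu$ have density $h/p$. Since $h\le f'$ and $y\log y\ge-1/\ee$,
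\[
 h\log(h/f)\le f'\max\{0,\log(f'/f)\}\le f'\log(f'/f)+f/\ee.
\]
As $B_s(v)\cup B_s(w)\subseteq B_{s+1}(v)$, Jensen's inequality gives $\EE[f'\log(f'/f)]\le\delta_v$. Also $p\log(p_v/p)\le p_v/\ee$. Hence
\[
 p\KL(\nu\,\|\,\mu^s_v)=\EE[h\log(h/f)]+p\log(p_v/p)\le\delta_v+p_v.
\]
Let $u_i=\EE_\nu[\beta_i\mid\beta_1,\dots,\beta_{i-1}]$. The chain rule and Pinsker's inequality yield $p\,\EE_\nu\|u-u^v\|^2\le2(\delta_v+p_v)$, and the same holds for $w$. Therefore
\[
 \EE\bigl[\xi_v\xi_w\|u^v-u^w\|^2\bigr]=p\,\EE_\nu\|u^v-u^w\|^2\le4(\delta_v+p_v+\delta_w+p_w).
\]
Summing over the edges proves~\eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:localsplit}
There is $\varepsilon_1=\varepsilon_1(d,k)>0$ with the following property. Let $X$ be $r$-local, with $\dens(X)\le\varepsilon_1$ and $X(\iota\omega)=X(\omega)$. Using further variables at the vertices, one can define an $r$-local map $\ell:V\to V$, unchanged by $\iota$, such that $\ell(v)\in B_r(v)$ for all $v$ and
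\[
 \EE\,\bigl|\{vw\in E(G[X]):\ell(v)\ne\ell(w)\}\bigr|\le\EE|X|/24.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
We may assume $m>0$. Order $V$ by new uniform variables, and condition on this order. Take $s=r$ in Lemma~\ref{lem:drift}. Here $f^r_v=f^{r+1}_v=\xi_v$, so the right side of~\eqref{eq:energy} is $4dm$.

We first show that for every $N>0$,
\begin{equation}\label{eq:large}
 \PP\bigl(v\in X,\ \|u^v\|^2\le N\bigr)\le\ee^Np_v^2.
\end{equation}
The martingale $\prod_{h\le i}(1+u^v_h\beta_h)$ equals $\EE[\xi_v\mid\beta_1,\dots,\beta_i]/p_v$, so it tends to $\xi_v/p_v$. Stop it just before $\sum_{h\le i}(u^v_h)^2$ exceeds $N$. This is a stopping time, because $u^v_i$ is determined by the bits before $\beta_i$. The square of the martingale divided by $\prod_{h\le i}(1+(u^v_h)^2)$ is a martingale of mean one. The stopped martingale therefore has second moment at most $\ee^N$. Its limit is $1/p_v$ on the event in~\eqref{eq:large}, so Markov's inequality proves~\eqref{eq:large}.

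For $x\in B_r(v)$, let $\pi^v(x)$ be the sum of $(u^v_i)^2/\|u^v\|^2$ over the bits of $x$. If $p_v=0$ or $\|u^v\|\in\{0,\infty\}$, let $\pi^v$ be the point mass at $v$ instead. By~\eqref{eq:norm}, the norm is almost surely finite when $v\in X$. We sample from all these distributions together, by correlated sampling as in~\cite{KT}. Take new exponential variables $E_x$ of mean one, and let $\ell(v)$ minimize $E_x/\pi^v(x)$. For $x$ in the support of both $\pi^v$ and $\pi^w$, the conditional probability that $\ell(v)=\ell(w)=x$ is
\[
 \Bigl(\sum_y\max\Bigl\{\frac{\pi^v(y)}{\pi^v(x)},\frac{\pi^w(y)}{\pi^w(x)}\Bigr\}\Bigr)^{-1}
 \ge\frac{\min\{\pi^v(x),\pi^w(x)\}}{\sum_y\max\{\pi^v(y),\pi^w(y)\}}.
\]
Summing over $x$ shows that $\ell(v)\ne\ell(w)$ has conditional probability at most $\|\pi^v-\pi^w\|_1$. When both norms are finite and positive, the Cauchy--Schwarz inequality gives
\[
 \|\pi^v-\pi^w\|_1\le2\Bigl\|\frac{u^v}{\|u^v\|}-\frac{u^w}{\|u^w\|}\Bigr\|\le\frac{4\|u^v-u^w\|}{\|u^v\|}.
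\]
The final bound is trivially valid if $u^w=0\ne u^v$. By~\eqref{eq:orbit}, \eqref{eq:energy}, \eqref{eq:large} and Cauchy--Schwarz again, the expectation in the lemma is at most
\[
 d\,\ee^N\sum_vp_v^2+\frac4{\sqrt N}\Bigl(\frac{dm}2\cdot4dm\Bigr)^{1/2}
 \le dm\Bigl(\ee^Nk\varepsilon_1+\frac6{\sqrt N}\Bigr).
\]
This is at most $m/24$ if we choose $N$ large and then $\varepsilon_1$ small.

The construction is $r$-local. Each $\mu^r_v$ is invariant under $\iota$, so $\iota$ changes the numbers $u^v_i$ at most in sign. It therefore preserves $\pi^v$ and $\ell$.
\end{proof}

\begin{lemma}\label{lem:hereditary}
There is $\varepsilon_2=\varepsilon_2(d,k)>0$ with the following property. If $Z$ is $r$-local and $\dens(Z)\le\varepsilon_2$, then with probability at least $1-1/n$ the set $Z$ is $s$-splittable, where $s=r+O(\log\log n)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Put $M=4608d^2$ and $\varepsilon_2=\ee^{-2M}/k$. Let $s$ be the least integer with $(1+\frac1{2M})^{s-r}\ge\log n$. If $Z$ is $s$-splittable, set $X=\emptyset$. Otherwise let $X$ be the first nonempty subset of $Z$, in some fixed order, that violates the definition. If the lemma fails, then $m=\EE|X|>1/n$.

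Every $P\subseteq X$ inside a ball of radius $s$ satisfies $e(P,X\sm P)\ge|P|/24$. Let $\varphi:X\to\mathbb R$ be supported in such a ball. Applying this bound to the level sets of $\varphi^2$, as in the proof of Cheeger's inequality, we get
\[
 \frac1{24}\sum_{v\in X}\varphi_v^2\le\sum_{vw\in E(G[X])}|\varphi_v^2-\varphi_w^2|
 \le\Bigl(\sum_{vw\in E(G[X])}(\varphi_v-\varphi_w)^2\Bigr)^{1/2}\Bigl(2d\sum_{v\in X}\varphi_v^2\Bigr)^{1/2}.
\]
Thus $\sum\varphi_v^2\le1152d\sum(\varphi_v-\varphi_w)^2$.

Take the vectors $u^v$ of Lemma~\ref{lem:drift} at a radius $h$ with $r\le h\le s$. For each $i$, the function $v\mapsto u^v_i$ is supported in the ball of radius $h$ about the vertex that owns $\beta_i$. Apply the last inequality to these functions, sum over $i$ and take expectations. By~\eqref{eq:norm} and~\eqref{eq:energy},
\begin{equation}\label{eq:growth}
 I(h)\le M\bigl(m+I(h+1)-I(h)\bigr).
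\end{equation}
Since $X\subseteq Z$ and $Z$ is $r$-local, $\mu^r_v$ is supported on the event $v\in Z$. This event has probability at most $\ee^{-2M}$ by~\eqref{eq:orbit}, so $\KL(\mu^r_v\,\|\,\PP)\ge2M$. Hence $I(h)\ge I(r)\ge2Mm$, and~\eqref{eq:growth} gives $I(h+1)\ge(1+\frac1{2M})I(h)$. It follows that $I(s)\ge2Mm\log n$. But~\eqref{eq:Iupper} gives $I(s)\le2m\log n$, a contradiction.
\end{proof}

\section{Nearly optimal random partitions}\label{sec:optimal}

Fix the constants
\[
 \gamma=\min\{\varepsilon_1,\varepsilon_2,\alpha\}/100,\qquad\zeta=\gamma/24.
\]
Call a random set $A$ \emph{symmetric} if $A(\iota\omega)=V\sm A(\omega)$. For example, the set of vertices whose first bit is $1$ is symmetric and $0$-local.

\begin{lemma}\label{lem:optimal}
There are an integer $R$ with $\log\log n\le R\le(\log\log n)^{O(1)}$ and a symmetric $R$-local set $A$, with field $a$, for which the following holds. Every $R^4$-local set $S$ with $\dens(S)\le2\gamma$, possibly depending on further variables, satisfies
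\[
 \EE g_a(S)\le\EE|S|/24+2\zeta n.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\kappa(r)$ be the infimum of $\EE\cut(A)/n$ over all symmetric $r$-local sets $A$. This function is nonincreasing, with values in $[0,d/2]$. Starting from $\lceil\log\log n\rceil$ and taking fourth powers at most $d/\zeta$ times, we find $R$ with $\kappa(R)-\kappa(R^4)\le\zeta$. Choose a symmetric $R$-local set $A$ with
\begin{equation}\label{eq:nearopt}
 \EE\cut(A)\le(\kappa(R^4)+2\zeta)n.
\end{equation}

Given $S$, put $S^+=S\sm A$ and $S^-(\omega)=S^+(\iota\omega)\subseteq A(\omega)$. The set $X=S^+\cup S^-$ is $R^4$-local, is unchanged by $\iota$, and has density at most $4\gamma$. Let $\ell$ be given by Lemma~\ref{lem:localsplit}, and let $c$ count the edges $vw$ of $G[X]$ with $\ell(v)\ne\ell(w)$. Then $\EE c\le\EE|S|/12$.

Let $\sigma_x$ be the first bit of $\omega_x$ multiplied by a new uniform sign. The signs $\sigma_x$ are independent of each other and of $(A,S^+,S^-,\ell)$, and $\iota$ negates them. Define
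\[
 P^\pm=\{v\in S^\pm:\sigma_{\ell(v)}=\pm1\},\qquad A'=(A\sm P^-)\cup P^+.
\]
The map $\iota$ interchanges $P^+$ and $P^-$, so $A'$ is symmetric. It is also $R^4$-local. If $\bar a$ is the field of $V\sm A$, then
\[
 \cut(A)-\cut(A')=g_a(P^+)+g_{\bar a}(P^-)-2e(P^+,P^-).
\]
Average this over $\sigma$. Each vertex of $X$ moves with probability $1/2$. If $\ell(v)\ne\ell(w)$, then $v$ and $w$ both move with probability $1/4$. If $\ell(v)=\ell(w)$, this probability is $1/2$ when they lie in the same set $S^\pm$, and $0$ otherwise. The average is therefore $\frac12\bigl(g_a(S^+)+g_{\bar a}(S^-)-c\bigr)$. The variables $g_a(S^+)$ and $g_{\bar a}(S^-)$ have the same law, so~\eqref{eq:nearopt} yields
\[
 \EE g_a(S^+)-\tfrac12\EE c=\EE\cut(A)-\EE\cut(A')\le2\zeta n.
\]
Finally, $g_a(S)\le g_a(S^+)$ by~\eqref{eq:gain}.
\end{proof}

Fix $R$, $A$ and $a$ from now on, and put $j=2R^3$. We replace $a$ by a slightly larger field with better concentration properties. Attach a new variable $\tau_x$, uniform on $[0,1]$, to each vertex $x$, and regard $(\omega_x,\tau_x)$ as its label. Set
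\[
 \rho=\frac{\zeta}{3d^{R+3}},\qquad
 \theta_v=\min\Bigl\{1,\min_{x\in B_{R+1}(v)}\frac{\tau_x}\rho\Bigr\},\qquad
 b_v=\theta_va_v+(1-\theta_v)d.
\]
Then $b$ is an $(R+1)$-local random field with $b\ge a$. Since $\PP(\theta_v<1)\le\rho d^{R+2}$,
\begin{equation}\label{eq:smooth}
 \EE\sum_v(b_v-a_v)\le\zeta n.
\end{equation}

\begin{lemma}\label{lem:sparse}
We have $\dens\bigl(H^{2j}_{1/6}(b)\bigr)\le\gamma$.
\end{lemma}

\begin{proof}[\bf Proof.]
For $q\in[0,1]$, mark each vertex independently with probability $q$. Let $S_q$ be the union of the sets $K_{1/6}(B_{2j}(o),b)$ over the marked vertices $o$. It is $(4j+R+1)$-local, hence $R^4$-local. It is also $(1/6)$-solid, so $g_b(S_q)\ge|S_q|/6$. If $\dens(S_q)\le2\gamma$, then Lemma~\ref{lem:optimal} and~\eqref{eq:smooth} give
\[
 \tfrac16\dens(S_q)\le\tfrac1{24}\dens(S_q)+3\zeta,
\]
that is, $\dens(S_q)\le\gamma$. Thus the continuous function $q\mapsto\dens(S_q)$ avoids $(\gamma,2\gamma]$. It vanishes at $q=0$, so its value at $q=1$ is at most $\gamma$.
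\end{proof}

\begin{lemma}\label{lem:conc}
There is $t$ with $1\le t\le\ee^{O(R)}$ for which the following holds. If $\mathcal B$ is a Borel set of fields and $\PP(b\in\mathcal B)\ge n^{-3}$, then with probability greater than $1/2$ some $b'\in\mathcal B$ satisfies $\|b-b'\|\le t$. The same is true after conditioning on the labels of any fixed set of vertices.
\end{lemma}

\begin{proof}[\bf Proof.]
For fixed $\omega$, the map $\tau\mapsto b$ is Lipschitz in the Euclidean norm, with constant $L=3d\cdot d^{(R+2)/2}/\rho=\ee^{O(R)}$. If $\tau_x=0$, then $b_v=d$ throughout $B_{R+1}(x)$, so $b$ does not depend on $\omega_x$.

Let $F$ be a Lipschitz function of $b$. Write $\EE_x$ and $\Var_x$ for expectation and variance over $(\omega_x,\tau_x)$ alone. Since $F|_{\tau_x=0}$ does not depend on this pair,
\[
 \Var_xF\le\EE_x\bigl(F-F|_{\tau_x=0}\bigr)^2\le\EE_x(\partial F/\partial\tau_x)^2.
\]
The Efron--Stein inequality $\Var F\le\sum_x\EE\Var_xF$ (see~\cite{BLM}) now gives $\Var F\le\EE\|\nabla_\tau F\|^2$.

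We finish with the argument of Gromov and Milman~\cite{GM}. Let $\Delta$ be the distance from $b$ to $\mathcal B$, and let $q_i=\PP(\Delta\le2Li)$. Take $F=\min\{1,\max\{0,\Delta/(2L)-i\}\}$. Its gradient in $\tau$ has norm at most $1/2$, and vanishes almost everywhere on the event $F\in\{0,1\}$. Hence
\[
 q_i(1-q_{i+1})\le\Var F\le(q_{i+1}-q_i)/4.
\]
If $q_{i+1}\le1/2$, it follows that $q_{i+1}\ge3q_i$. As $q_0\ge n^{-3}$, we have $q_i>1/2$ for $i=\lceil3\log n\rceil$. So we may take $t=2L\lceil3\log n\rceil+1$, which is $\ee^{O(R)}$ because $\log n\le\ee^R$. Fixing some of the labels affects no step of the proof.
\end{proof}

Fix this $t$, and let $r$ be the least integer satisfying~\eqref{eq:r}. Then $r=O(R)$, so $r\le j/2$. The set in the next lemma is defined at a radius of order $R^3$, but it splits at a radius of order $R$. This gap is what makes Lemma~\ref{lem:decay} useful.

\begin{lemma}\label{lem:Zsplit}
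There is an integer $s=O(R)$ such that $Z=H^{2j}_{2/6}(b)$ is $s$-splittable with probability at least $1-2/n$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\mathcal F_v$ be the $\sigma$-algebra generated by the labels in $B_{r+R+1}(v)$, and define
\[
 Z^*=\bigl\{v:\PP\bigl(v\in H^{2j}_{1/6}(b)\bigm|\mathcal F_v\bigr)>1/2\bigr\}.
\]
This set is $(r+R+1)$-local, and $\dens(Z^*)\le2\gamma$ by Lemma~\ref{lem:sparse} and Markov's inequality. By Lemma~\ref{lem:hereditary}, it is $s$-splittable with probability at least $1-1/n$, for some $s=O(R)$. It remains to prove that $\PP(v\in Z\sm Z^*)\le n^{-3}$ for every $v$.

Condition on $\mathcal F_v$, which fixes $b$ on $B_r(v)$. It suffices to show that $v\in Z^*$ whenever the conditional probability of $v\in Z$ is at least $n^{-3}$. Let $\mathcal B$ consist of the fields $b'$ that take the fixed values on $B_r(v)$ and satisfy $v\in H^{2j}_{2/6}(b')$. By Lemma~\ref{lem:conc}, with conditional probability greater than $1/2$ there is $b'\in\mathcal B$ with $\|b-b'\|\le t$.

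On this event, choose a ball $B$ of radius $2j$ with $v\in K_{2/6}(B,b')$, and put $D=K_{2/6}(B,b')\sm K_{1/6}(B,b)$. Lemma~\ref{lem:compare}(i) gives $|D|\le36t^2$. If $v$ were in $D$, then Lemma~\ref{lem:compare}(ii) and~\eqref{eq:r} would give $|D|>10^5dt^4$. So $v\in K_{1/6}(B,b)\subseteq H^{2j}_{1/6}(b)$. This proves that $v\in Z^*$.
\end{proof}

We can now bound the cascade that starts from $A$.

\begin{lemma}\label{lem:closure}
We have $\EE|\cl(A)\sm A|\le2\gamma n$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $Z$ and $s$ be as in Lemma~\ref{lem:Zsplit}, and put $D=K_{5/6}(Z,b)\sm T^{j/2}(b)$. Since $j/2=R^3$ and $s=O(R)$, Lemmas~\ref{lem:decay} and~\ref{lem:Zsplit} give
\[
 \dens(D)\le\frac2n+\Bigl(1-\frac1{36d}\Bigr)^{\lfloor R^3/(2s+1)\rfloor}\le\frac2n+\ee^{-\Omega(R^2)}.
\]
Membership in $D$ may depend on distant labels, but $D$ is equivariant. By~\eqref{eq:orbit}, every vertex $v$ satisfies
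\begin{equation}\label{eq:rare}
 \PP\bigl(D\cap B_r(v)\ne\emptyset\bigr)\le kd^{r+1}\dens(D)\le\ee^{O(R)}\Bigl(\frac2n+\ee^{-\Omega(R^2)}\Bigr)<\frac12,
\end{equation}
because $R\to\infty$ and $R=o(\log n)$.

Suppose that some $v$ is a $j$-exit for $b$ with probability at least $n^{-3}$. By Lemma~\ref{lem:conc}, with probability greater than $1/2$ the field $b$ is within distance $t$ of a field for which $v$ is a $j$-exit. On that event $D$ meets $B_r(v)$, by Lemma~\ref{lem:exit}. This contradicts~\eqref{eq:rare}.

Consequently, with probability at least $1-n^{-2}$ there is no $j$-exit for $b$. In that case
\[
 \cl(A)\sm A\subseteq H^j_{3/6}(b)\subseteq H^{2j}_{1/6}(b).
\]
Indeed, as $b\ge a$, Lemma~\ref{lem:solid}(iii) shows that the first added vertex outside $H^j_{3/6}(b)$ would be a $j$-exit. Lemma~\ref{lem:sparse} now gives $\EE|\cl(A)\sm A|\le\gamma n+1/n\le2\gamma n$.
\end{proof}

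\section{Proof of the main results}\label{sec:main}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:strong}]
Let $A$ be the random set of Section~\ref{sec:optimal}. By symmetry, $V\sm A$ has the same law as $A$, so Lemma~\ref{lem:closure} applies to both sets. By Markov's inequality, with probability at least $3/4$,
\[
 |\cl(A)\sm A|+|\cl(V\sm A)\cap A|\le16\gamma n\le\alpha n/2.
\]
On this event Lemma~\ref{lem:sandwich} gives a set $U$ with $|A\mathbin\triangle U|\le\alpha n/2$ such that each vertex has at least half of its neighbours on its own side of $(U,V\sm U)$.

Now fix any set $W\subseteq V$. Each vertex lies in $A$ with probability $1/2$, so $\EE|A\mathbin\triangle W|=n/2$. Changing one label changes $|A\mathbin\triangle W|$ by at most $d^{R+1}$. The bounded differences inequality (see~\cite{BLM}) gives
\begin{equation}\label{eq:bdd}
 \PP\Bigl(\bigl||A\mathbin\triangle W|-n/2\bigr|\ge\alpha n/2\Bigr)\le\delta,
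 \qquad\text{where }\delta=2\exp\Bigl(-\frac{\alpha^2n}{2d^{2R+2}}\Bigr).
\end{equation}
Since $R=o(\log n)$, we have $\delta=\exp(-n^{1-o(1)})$.

Let $\mathcal U$ be the family of sets $U$ for which $(U,V\sm U)$ is internal and both parts have at least $(1/2-\alpha)n$ vertices. The first paragraph and~\eqref{eq:bdd} with $W=\emptyset$ show that, with probability at least $3/4-\delta\ge1/2$, some $U\in\mathcal U$ satisfies $|A\mathbin\triangle U|\le\alpha n/2$. For a fixed $U$, this inequality has probability at most $\delta$, by~\eqref{eq:bdd} and $\alpha<1/2$. Hence $|\mathcal U|\ge1/(2\delta)$. Each partition corresponds to two members of $\mathcal U$, so there are at least $1/(4\delta)\ge\exp(n^{1-\alpha})$ partitions of the required kind.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
A vertex-transitive graph has a single orbit. Apply Theorem~\ref{thm:strong} with degree bound $\max\{d,2\}$, $k=1$ and $\alpha=1/4$.
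\end{proof}

\end{document}
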